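\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SP}{SP}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Shilov boundaries and strong peak functions]{Shilov boundaries and generic strong peak functions with applications to holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that, under an algebraic hypothesis, the strong peak functions in a closed subspace of $C_b(K:X)$ over a complete metric space form a dense $G_\delta$ set exactly when the strong peak points are norming. We show that the mere existence of the Shilov boundary is enough. We also replace the algebraic hypothesis by a geometric one, which is necessary in a precise sense. Under the original hypothesis, but for an arbitrary Hausdorff space $K$, we compute the distance to the strong peak functions, and we prove that they are residual if and only if some completely metrizable set of strong peak points is norming. Their complement is then $\sigma$-porous with the best possible constant, but it need not be Haar null.

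For holomorphic functions on the unit ball of a complex Banach space, strong peak functions are dense if and only if there is a minimal closed boundary. For separable spaces, but not for all spaces, this is equivalent to the Bishop--Phelps theorem for holomorphic maps with arbitrary range.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Throughout, $K$ is a Hausdorff space, $X$ is a real or complex Banach space, and $A$ is a nonzero closed subspace of the space $C_b(K:X)$ of bounded continuous maps with the supremum norm. We omit $X$ when it is the scalar field. For $F\subset K$ we put $\|f\|_F=\sup_{t\in F}\|f(t)\|$. The open ball in $A$ with center $f$ and radius $r$ is $D(f,r)$. For a scalar function $u$ and $x\in X$, $u\otimes x$ is the map $t\mapsto u(t)x$.

A {\it slice} is a set of the form
\[ S(f,\alpha)=\{t\in K:\|f(t)\|>\|f\|-\alpha\},\qquad 0\ne f\in A,\ \alpha>0. \]
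A nonzero $f$ {\it peaks in} $U\subset K$ if $U$ contains a slice of $f$. It is a {\it strong peak function} at $w$ if it peaks in every neighborhood of $w$. Then $w$ is the only point where $f$ attains its norm, and we write $w=\pi(f)$. Let $\SP(A)$ be the set of strong peak functions and $\rho A=\pi(\SP(A))$ the set of {\it strong peak points}. A set $F$ is {\it norming} if $\|f\|_F=\|f\|$ for all $f\in A$, that is, if $F$ meets every slice. In that case we identify $A$ with the closed subspace $A|_F$ of $C_b(F:X)$. The smallest closed norming set, when there is one, is the {\it Shilov boundary} $\partial A$. It may fail to exist for natural algebras on noncompact spaces \cite{Glo79,Aco06,AL07}.

Choi, Lee and Song \cite{CLS10} showed that $\partial A$ exists whenever $\SP(A)$ is dense. Kim and Lee \cite[Theorem~2.1]{KL09} obtained a partial converse for subspaces satisfying
\begin{equation}\tag{KL}\label{KL}
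(x^*f)^m\otimes x\in A\qquad (f\in A,\ x^*\in X^*,\ x\in X,\ m\ge1).
\end{equation}
They proved that, for a complete metric space $K$, the set $\SP(A)$ is a dense $G_\delta$ if and only if $\rho A$ is norming. We weaken the hypotheses of this theorem and strengthen its conclusion.

In section 2 we prove the full converse: if $K$ is a complete metric space and $\partial A$ exists, then $\SP(A)$ is a dense $G_\delta$. No strong peak point is assumed to exist. Condition \eqref{KL} cannot simply be omitted, and we replace it by a localization property. This property is necessary and sufficient for the theorem to survive the removal of negligible closed sets from $K$. For scalar functions it depends only on the isometry class of $A$, and it holds for all CL-spaces and all locally uniformly convex spaces.

In sections 3 and 4 we keep \eqref{KL} and let $K$ be any Hausdorff space. We obtain the formula
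\[ \dist(f,\SP(A))=\tfrac12\big(\|f\|-\|f\|_{\rho A}\big)\qquad(\rho A\neq\emptyset), \]
and we show that $\SP(A)$ is residual if and only if $\rho A$ contains a completely metrizable norming set. Whenever $\SP(A)$ is residual, its complement is $\sigma$-porous with the best possible constant. The corresponding statement for Haar null sets is false.

In section 5 we consider complex Banach spaces $X,Y\neq\{0\}$, the space $\cA_b(B_X:Y)$ of those $f\in C_b(B_X:Y)$ which are holomorphic in the interior of the closed unit ball $B_X$, and its subspace $\cA_u(B_X:Y)$ of uniformly continuous maps. Both satisfy \eqref{KL}. We characterize the denseness of strong peak functions by minimal boundaries, by G\^ateaux differentiability and, under a renorming hypothesis which cannot be dropped, by norm attainment.

We shall often use the inclusion
\begin{equation}\label{eq:slice}
S(g,\alpha)\subset S(f,\alpha+2\|f-g\|).
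\end{equation}
It shows that the functions peaking in a given set form an open subset of $A$, that $\pi$ is continuous, and that $\rho A$ is norming if $\SP(A)$ is dense. Every closed norming set contains $\rho A$, so $\partial A=\overline{\rho A}$ if $\rho A$ is norming. Finally, suppose that $K$ is a complete metric space, and let $G_n$ be the open set of all $f\in A$ which peak in some set of diameter less than $1/n$. Cantor's intersection theorem gives
\begin{equation}\label{eq:Gdelta}
\SP(A)=\bigcap_{n\ge1}G_n .
\end{equation}

\section{The Shilov boundary and denseness of strong peak functions}

Some hypothesis on $A$ is needed, even when $\rho A=K$.

\begin{exa}
Let $K=(0,\pi/4)$, which is completely metrizable, and let $A$ be spanned by $\cos t$ and $\sin t$. The function $\cos(t-w)$ peaks strongly at $w$, so $\rho A=K$. But if $f\in A$ is close to $\cos(t+\pi/8)$, then $|f|^2$ has a negative derivative, and $f$ does not attain its norm.
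\end{exa}

The following property isolates what is used in the variational argument of \cite{DGZ93} and \cite{KL09}.

\begin{defn}
We call $A$ {\it localizing} if for each nonempty open set $O\subset A$ there is a slice $S_O$ such that, for every slice $S\subset S_O$, some member of $O$ peaks in $S$.
\end{defn}

\begin{thm}\label{thm:main}
Let $K$ be a complete metric space and let $A$ be localizing. The following are equivalent.
\begin{enumerate}
\item[(a)] The Shilov boundary of $A$ exists.
\item[(b)] Every slice contains slices of arbitrarily small diameter.
\item[(c)] $\SP(A)$ is a dense $G_\delta$ subset of $A$.
\item[(d)] $\rho A$ is norming.
\end{enumerate}
\end{thm}

\begin{proof}
We have already noted that (c)$\Rightarrow$(d)$\Rightarrow$(a). Assume (a). A slice $S$ contains a point $w\in\partial A$. Let $U\subset S$ be a small open ball around $w$. The closed set $K\setminus U$ does not contain $\partial A$, so it is not norming. Hence $U$ contains a slice, and (b) holds.

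Assume (b), and let $O\subset A$ be open and nonempty. Then $S_O$ contains a slice of diameter less than $1/n$, in which some member of $O$ peaks. Thus each $G_n$ is dense, and (c) follows from \eqref{eq:Gdelta} and Baire's theorem.
\end{proof}

Condition \eqref{KL} passes to $A|_F$ for every norming set $F$. So the theorem of Kim and Lee remains valid after we delete from $K$ a closed set, as long as the remaining strong peak points are norming. Localization is exactly the hypothesis under which this is true.

\begin{thm}\label{thm:optimal}
Let $K$ be a complete metric space and suppose that $\rho A$ is norming. Then $A$ is localizing if and only if $\SP(A|_F)$ is dense for every open set $F\subset K$ such that $F\cap\rho A$ is norming.
\end{thm}

\begin{proof}
Let $O\subset A$ be open and nonempty. Suppose that $A$ is localizing and that $F$ is as stated. The open set $S_O\cap F$ meets $\rho A$, so it contains a slice. Hence the members of $O$ which peak in $F$ form a nonempty open set. By Theorem~\ref{thm:main} it contains some $f\in\SP(A)$. Then $\pi(f)\in F$, so $f\in\SP(A|_F)$.

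Conversely, assume the denseness condition. Taking $F=K$, we see that $\SP(A)$ is a dense $G_\delta$. Let $Z$ be the closure of $\pi(O\cap\SP(A))$ and put $F=K\setminus Z$, a completely metrizable space. If $F\cap\rho A$ were norming, then $\SP(A|_F)$ would be a dense $G_\delta$ too. Some $f\in O\cap\SP(A)$ would then attain its norm in $F$, which is impossible. So there is a slice $S_O$ with $S_O\cap\rho A\subset Z$. Any slice $S\subset S_O$ meets $\rho A$, and hence $Z$. Being open, $S$ contains $\pi(f)$ for some $f\in O\cap\SP(A)$, and this $f$ peaks in $S$.
\end{proof}

Every Banach space $A$ is also a space of scalar functions on the weak-$*$ compact ball $B_{A^*}$. We denote the slices of this representation by $\Sigma(f,\alpha)$.

\begin{prop}\label{prop:invariant}
A closed subspace $A$ of $C_b(K)$ is localizing on $K$ if and only if it is localizing on $B_{A^*}$. Thus, for scalar functions, the property depends only on the isometry class of $A$.
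\end{prop}

\begin{proof}
Suppose that $f$ peaks in $S(g,\beta/2)$, and let $s>0$. For a suitable unimodular $\theta$,
\[ \|f+s\theta g\|=\sup_{t\in K}\big(|f(t)|+s|g(t)|\big)\ge\|f\|+s(\|g\|-\beta/2). \]
Outside $\Sigma(g,\beta)$ we have $|f+s\theta g|\le\|f\|+s(\|g\|-\beta)$. Hence $f$ is a limit of functions which peak in $\Sigma(g,\beta)$ on $B_{A^*}$.

If $S(h,\eta)$ serves for $O$ on $K$, then $\Sigma(h,\eta)$ serves on $B_{A^*}$. Indeed, $\Sigma(q,\beta)\subset\Sigma(h,\eta)$ implies $S(q,\beta/2)\subset S(h,\eta)$. So a member of $O$ peaks in $S(q,\beta/2)$, and a nearby member peaks in $\Sigma(q,\beta)$.

If $\Sigma(h,\eta)$ serves for $O$ on $B_{A^*}$, then $S(h,\eta/2)$ serves on $K$. Indeed, let $S(q,\beta)\subset S(h,\eta/2)$. By the first paragraph and \eqref{eq:slice}, some function near $q$ has a slice inside $\Sigma(h,\eta)\cap\Sigma(q,\beta)$. So a member of $O$ peaks in $\Sigma(q,\beta)$, and on $K$ it peaks in $S(q,\beta)$.
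\end{proof}

Recall from \cite{BKMW07} that $A$ is {\it lush} if, for all unit vectors $q,h\in A$ and $\delta>0$, there is a norm-one $\phi\in A^*$ such that the set $T=\{a\in B_A:\RE\phi(a)>1-\delta\}$ contains $q$ and the absolutely convex hull of $T$ is at distance less than $\delta$ from $h$. All CL-spaces are lush.

\begin{prop}\label{prop:examples}
The space $A$ is localizing in each of the following cases.
\begin{enumerate}
\item[(i)] $A$ satisfies \eqref{KL}.
\item[(ii)] $(x^*f)g\in A$ for all $f,g\in A$ and $x^*\in X^*$.
\item[(iii)] $A\subset C_b(K)$ is locally uniformly convex.
\item[(iv)] $A\subset C_b(K)$ is lush.
\end{enumerate}
\end{prop}

\begin{proof}
After scaling $O$, we may assume that $D(h,3\eps)\subset O$, where $\|h\|=1$ and $0<\eps<1$. It is enough to test slices given by $\|q\|=1$ and $0<\beta<1$.

(i), (ii). Let $S(q,\beta)\subset S(h,\eps/4)$. Choose $m$ with $(1-\beta)^m<1/4$. Then choose $t_0\in S(q,\beta)$ and a norm-one $x^*$ such that $u=(x^*q)^m$ satisfies $u(t_0)>3/4$. Put $g=h+\eps u\otimes h(t_0)$ in case (i) and $g=h+\eps uh$ in case (ii). Then $g\in O$ and
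\[ \|g(t_0)\|>(1+3\eps/4)(1-\eps/4)\ge1+\eps/4, \]
while $\|g(t)\|\le1+\eps/4$ outside $S(q,\beta)$. So $g$ peaks in $S(q,\beta)$.

(iii). By Proposition~\ref{prop:invariant} we may work on $B_{A^*}$. Choose $\eta>0$ so that every unit vector $a$ with $\|h+a\|>2-\eta$ lies in $O$. If $\Sigma(q,\beta)\subset\Sigma(h,\eta)$, a functional norming $q$ shows that $\|h+\theta q\|>2-\eta$ for some unimodular $\theta$. Then $\theta q\in O$ peaks in $\Sigma(q,\beta)$.

(iv). Let $\Sigma(q,\beta)\subset\Sigma(h,\eps^2/4)$. Take $\phi$ and $T$ from the definition of lushness, with $\delta<\beta$ small. Since $\phi\in\Sigma(q,\beta)$, we have $\phi(\theta h)>1-\eps^2/4$ for some unimodular $\theta$. There is a convex combination with
$\|\theta h-\sum_j\lambda_j\theta_ja_j\|<\delta$, $a_j\in T$ and $|\theta_j|=1$. As $|\phi(a_j)-1|\le\sqrt{2\delta}$, for small $\delta$ we get $\sum_j\lambda_j\RE\theta_j\ge1-\eps^2/2$. By the Cauchy--Schwarz inequality, $\sum_j\lambda_j|1-\theta_j|\le\eps$. Put $g=\sum_j\lambda_ja_j+\eps q$. For small $\delta$,
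\[ \|g-\theta h\|<3\eps,\qquad \|g\|\ge(1+\eps)(1-\delta)>1+\eps(1-\beta). \]
Hence $\bar\theta g\in O$ peaks in $\Sigma(q,\beta)$.
\end{proof}

In particular, Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{KL09}.

\section{Distance to the strong peak functions and porosity}

In this section and the next, $A$ satisfies \eqref{KL}. Put
\[ A_s=\{u\in C_b(K):u\otimes x\in A\text{ for all }x\in X\}. \]
This closed subspace contains every $x^*f$ with $f\in A$. It is closed under squaring, so it is an algebra. For each $w\in\rho A$, composition with a norming functional gives a strong peak function $q\in A_s$ with $q(w)=\|q\|=1$.

Approximation by functions attaining their norm at a prescribed strong peak point appears in the Bishop--Phelps--Bollob\'as theorems of \cite{DGK19,KL19}, which rest on Urysohn-type lemmas. We find the exact distance. The first lemma uses the series of Bishop \cite{Bis59}.

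\begin{lem}\label{lem:bishop}
Let $q\in C_b(K)$ be a strong peak function at $w$ with $q(w)=1$, and let $\omega:K\to[0,1/2]$ be continuous with $\omega(w)=0$. Then the closed algebra generated by $q$ contains a function $p$ with $p(w)=1$, $|p|\le|q|$ and $|p|\le1-\omega$.
\end{lem}

\begin{proof}
Choose $m_j\ge1$ with $|q|^{m_j}\le1/2$ on $\{\omega\ge2^{-j-1}\}$, and put $p=\sum_{j\ge1}2^{-j}q^{m_j}$. If $2^{-j-1}<\omega(t)\le2^{-j}$, then
$|p(t)|\le1-\frac12\sum_{i\ge j}2^{-i}\le1-\omega(t)$. The other assertions are clear.
\end{proof}

\begin{lem}\label{lem:move}
Let $f\in A$, $0<r\le\|f\|$, $\eps>0$, and let $U$ be a neighborhood of $w\in\rho A$. There is $g\in A$ such that
\begin{enumerate}
\item[(i)] $\|g-f\|\le r+\eps$ and $\|g(w)\|=\|f(w)\|+r$;
\item[(ii)] $\|g(t)\|\le\|f\|-r+\eps$ for $t\notin U$;
\item[(iii)] $\|g\|\le\max\{\|f\|-r,\ \|f(w)\|+r\}+\eps$.
\end{enumerate}
\end{lem}

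\begin{proof}
We may assume that $\|f\|=1$. Write $f(w)=ax$ with $0\le a\le1$ and $\|x\|=1$. Put $\delta=\eps/3$, and shrink $U$ so that $\|f(t)-f(w)\|\le\delta$ on $U$. For $0<s<1$, let
\[ \psi(z)=\frac{(1-s)z}{1-sz}=\frac{s}{1+s}+\frac1{1+s}\cdot\frac{z-s}{1-sz}. \]
If $s$ is close to $1$, then $|\psi-1/2|\le1/2+\delta$ on the closed unit disc. Take $q\in A_s$ peaking strongly at $w$ with $q(w)=1$. For large $m$, the function $u=\psi(q^m)\in A_s$ satisfies $u(w)=1$ and $|u|\le\delta$ outside $U$. Define
\[ g=(1-r)f+c\,u\otimes x,\qquad c=r(1+a)\le2. \]
Then $g(w)=(a+r)x$. Outside $U$ we have $\|g(t)\|\le1-r+2\delta$ and $\|g(t)-f(t)\|\le r+2\delta$. For real $b$,
\[ |b+cu|\le|b+c/2|+c/2+2\delta=\max\{|b|,|b+c|\}+2\delta. \]
Taking $b=-ra$ and $b=(1-r)a$, we get $\|g(t)-f(t)\|\le r+3\delta$ and $\|g(t)\|\le a+r+3\delta$ on $U$.
\end{proof}

\begin{thm}\label{thm:distance}
Let $f\in A$ and $w\in\rho A$. The distance from $f$ to the set of strong peak functions at $w$ is $\frac12(\|f\|-\|f(w)\|)$. Consequently, if $\rho A\ne\emptyset$, then
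\[ \dist(f,\SP(A))=\tfrac12\big(\|f\|-\|f\|_{\rho A}\big). \]
\end{thm}

\begin{proof}
Put $r=\frac12(\|f\|-\|f(w)\|)$. If $g$ attains its norm at $w$, then $\|f-g\|\ge r$ by the triangle inequality.

Let $\eps>0$. Lemma~\ref{lem:move} gives $g$ with $\|g-f\|\le r+\eps$ and $\|g\|\le\|g(w)\|+\eps$; if $r=0$, take $g=f$. Write $g(w)=\|g(w)\|x$ with $\|x\|=1$. Take $q\in A_s$ as above, and apply Lemma~\ref{lem:bishop} to
\[ \omega(t)=(\|g(t)\|-\|g(w)\|)^+/(2\eps). \]
Then $g'=g+(2\eps p+\eps q)\otimes x$ satisfies
\[ \|g'(t)\|\le\|g(w)\|+2\eps+\eps|q(t)|, \]
with equality at $w$. So $g'$ peaks strongly at $w$, and $\|g'-f\|\le r+4\eps$.
\end{proof}

A set $P\subset A$ is {\it $\lambda$-porous} if there is $R_0>0$ such that every open ball of radius $R\le R_0$ contains an open ball of radius $\lambda R$ disjoint from $P$. No nonempty set is $\lambda$-porous with $\lambda>1/2$. We call a set {\it maximally $\sigma$-porous} if it is a countable union of sets, each of which is $\lambda$-porous for all $0<\lambda<1/2$. Porosity of the exceptional set in the variational principle of \cite{DGZ93} is due to Deville and Revalski \cite{DR00}. Bachir \cite{Bac23} proved $\sigma$-porous Bishop--Phelps theorems, linear and nonlinear, under a uniform separation property. We follow the same scheme, and Lemma~\ref{lem:move} supplies the best constant.

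\begin{thm}\label{thm:porous}
If $K$ is a complete metric space and $\partial A$ exists, then $A\setminus\SP(A)$ is maximally $\sigma$-porous.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $\rho A$ is norming. By \eqref{eq:Gdelta}, $A\setminus\SP(A)$ is the union of the $\frac12$-porous set $\{0\}$ and the sets $P_n=\{f\notin G_n:\|f\|\ge1/n\}$. Consider a ball $D(f,2r)$ with $r\le1/(3n)$. If $\|f\|<r$, it misses $P_n$.

Otherwise let $0<\eps<r$. Choose $w\in\rho A$ with $\|f(w)\|>\|f\|-\eps$ and a neighborhood $U$ of $w$ of diameter less than $1/n$. Let $g$ be given by Lemma~\ref{lem:move}. Each $g'\in D(g,r-\eps)$ satisfies $\|g'(w)\|>\|f\|$, and $\|g'(t)\|<\|f\|$ for $t\notin U$. Thus $D(g,r-\eps)\subset G_n\cap D(f,2r)$.
\end{proof}

The exceptional set need not be small in the sense of measure. A set containing a translate of every compact set is not Haar null, so it is enough to prove the following.

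\begin{prop}\label{prop:haar}
Let $A$ be a closed subalgebra of $C_b(K)$ containing a function $f$ which does not attain its norm. For every compact set $C\subset A$ there is $g\in A$ such that no member of $g+C$ attains its norm.
\end{prop}

\begin{proof}
Let $(f_j)$ be dense in $C$ and put $\iota=(f,f_1,f_2,\dots)$. The closure $L$ of $\iota(K)$ in the product topology is compact and metrizable. Let $A_0\subset C(L)$ be the closed unital algebra generated by the coordinates. The isometry $u\mapsto u\circ\iota$ maps $A_0$ into the span of $A$ and $1$. Its range contains $f$ and each $c\in C$; write $\hat f$ and $\hat c$ for their preimages. The set $I=\{u\in A_0:u\circ\iota\in A\}$ is a closed ideal.

By Bishop's theorem \cite{Bis59}, each member of a uniform algebra on a compact metrizable space attains its norm at a peak point. (In the real case $A_0=C(L)$, and this is obvious.) So $|\hat f(\xi)|=\|f\|$ at a peak point $\xi$, and $\xi\notin\iota(K)$. Multiplying a peak function by $\hat f/\hat f(\xi)$, we obtain $q\in I$ peaking at $\xi$ with $q(\xi)=1$.

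Let $M>0$ bound the norms in $C$. Apply Lemma~\ref{lem:bishop} on $L$ to the continuous function $\omega=\sup_{c\in C}|\hat c-\hat c(\xi)|/(4M)$. Put $z=\sqrt{1-p}$ and $v=1-z$. The binomial series shows that $v\in I$. Also $|z|\ge\omega$, and $z$ vanishes only at $\xi$. From $|1-z^2|\le1$ and $\RE z\ge0$ we get $|z|^2\le\sqrt2\RE z$ and $|z|\le\sqrt2\RE z$. Hence $|v|^2\le1-(\sqrt2-1)|z|$, and so $|v|\le1-|z|/5$.

For $c\in C$ put $b=\hat c(\xi)+27M$. Since $|b|\ge26M$,
\[ |\hat c+27Mv|=|\hat c-\hat c(\xi)+\hat c(\xi)z+bv|\le5M|z|+|b|(1-|z|/5)<|b| \]
outside $\xi$, whereas the value at $\xi$ is $b$. So $g=27M\,v\circ\iota$ has the required property.
\end{proof}

For example, Theorem~\ref{thm:porous} and Proposition~\ref{prop:haar} both apply to $\cA_u(B_{\ell_2})$, with $f(x)=\sum_n(1-1/n)x_n^2$.

\section{Residuality on arbitrary Hausdorff spaces}

By Theorem~\ref{thm:distance}, $\SP(A)$ is dense exactly when $\rho A$ is norming, whatever $K$ is. Residuality requires more. \v Coban, Kenderov and Revalski \cite{CKR89} proved that, for a completely regular space $K$, a generic real function in $C_b(K)$ has a strong minimum if and only if $K$ has a dense completely metrizable subspace. We obtain the counterpart of their theorem for every subspace satisfying \eqref{KL}.

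\begin{lem}\label{lem:extend}
Let $F\subset K$ be norming, let $f\in A$ with $\|f\|=1$, and suppose that $f|_F$ peaks strongly at $w\in F$. If $E\subset A_s$ is bounded and equicontinuous at $w$, then
\[ \lim_{m\to\infty}\ \sup_{u\in E,\ t\in K}\|f(t)\|^m|u(t)-u(w)|=0. \]
\end{lem}

\begin{proof}
This is clear with $F$ in place of $K$. The two suprema agree, because $F$ is norming for $A_s$ and $(x^*f)^m(u-u(w))\in A_s$ for all $x^*\in B_{X^*}$.
\end{proof}

\begin{thm}\label{thm:hausdorff}
Let $K$ be a Hausdorff space and let $A$ satisfy \eqref{KL}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\SP(A)$ is residual in $A$.
\item[(b)] $\rho A$ contains a norming set which is completely metrizable in its relative topology.
\item[(c)] $A\setminus\SP(A)$ is maximally $\sigma$-porous.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (c)$\Rightarrow$(a) is clear.

(b)$\Rightarrow$(c). Let $M$ be such a set. Every point of $M$ is a strong peak point for $A|_M$, so Theorem~\ref{thm:porous} applies to $A|_M$. It remains to show that $\SP(A|_M)\subset\SP(A)$. Let $\|f\|=1$ and let $f|_M$ peak strongly at $w\in M$. Take $q\in A_s$ peaking strongly at $w$ on $K$, with $q(w)=1$. Outside a given neighborhood of $w$, the function $|1-q|$ is bounded away from zero. By Lemma~\ref{lem:extend} with $E=\{q\}$, for some $m$ we have $\|f(t)\|^m\le1/2$ there. Hence $f\in\SP(A)$.

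(a)$\Rightarrow$(b). Let $\SP(A)\supset\bigcap_{n\ge1} H_n$, where the $H_n$ are open and dense. Then $\rho A$ is norming. For a nonempty open set $O\subset A$ put $\widehat O=\pi(O\cap\SP(A))\ne\emptyset$. This set is open in $\rho A$: if $f\in\SP(A)$ and $D(f,\eps)\subset O$, then $\rho A\cap S(f,\eps)\subset\widehat O$ by Theorem~\ref{thm:distance}.

We now use maximal disjoint families, as in the theory of the Banach--Mazur game. Let $\mathcal O_0=\{A\}$. For each $O\in\mathcal O_{n-1}$, choose a maximal family of nonempty open sets $O'$ of diameter less than $1/n$ such that $\overline{O'}\subset O\cap H_n$ and the sets $\widehat{O'}$ are pairwise disjoint. Call them the successors of $O$, and let $\mathcal O_n$ consist of all these successors.

The union of the sets $\widehat{O'}$ is dense in $\widehat O$. Indeed, let $V\subset\widehat O$ be nonempty and relatively open. By the continuity of $\pi$, there is a nonempty open $W\subset O$ with $\widehat W\subset V$. If $V$ missed the union, a small ball in $W\cap H_n$ could be added to the family.

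The set $H=\bigcap_n\bigcup\mathcal O_n$ is a $G_\delta$ in $A$, and $H\subset\SP(A)$. Put $M=\pi(H)$. For fixed $n$ the sets $\widehat O$, $O\in\mathcal O_n$, are pairwise disjoint. So if $O\in\mathcal O_n$, $f\in H\cap O$, $g\in H$ and $\pi(g)\in\widehat O$, then $g\in O$ and $\|f-g\|<1/n$. Thus $\pi|_H$ is injective with a continuous inverse, and $M$ is completely metrizable.

Finally, let $S(h,\alpha)$ be a slice. It meets $\rho A$. By the denseness just proved, there is a chain of successors $O_n\in\mathcal O_n$, together with $f_n\in O_n\cap\SP(A)$, such that $\pi(f_n)\in S(h,\alpha)$. Then $f_n$ converges to some $f\in H$, and $\|h(\pi(f))\|\ge\|h\|-\alpha$. Hence $M$ is norming.
\end{proof}

For instance, the strong peak functions in $C_b(\mathbb Q)$ are dense but not residual. For uniform algebras the answer depends only on the topology of the Shilov boundary. The metrizable case is in \cite{CLS10}.

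\begin{cor}
Let $A$ be a uniform algebra on a compact Hausdorff space $K$. Then $\SP(A)$ is residual if and only if $\partial A$ has a dense completely metrizable subspace.
\end{cor}

\begin{proof}
A subset of $\partial A$ is norming exactly when it is dense in $\partial A$. So necessity follows from Theorem~\ref{thm:hausdorff}. Conversely, let $M$ be a dense completely metrizable subspace of $\partial A$. The Shilov boundary of $A|_M$ is $M$, so $\SP(A|_M)$ is residual by Theorem~\ref{thm:main}. Let $\|f\|=1$ and let $f|_M$ peak strongly at $w$. By Lemma~\ref{lem:extend}, $|f(t)|=1$ implies $u(t)=u(w)$ for all $u\in A$, that is, $t=w$. By compactness, $f\in\SP(A)$.
\end{proof}

\section{Applications to holomorphic functions}

From now on all spaces are complex. Choi, Lee and Song \cite{CLS10} showed that the norm of a subspace of $C_b(K)$ is G\^ateaux differentiable at each strong peak function. They proved the converse for separating subspaces over compact spaces. It also holds for $\cA_b(B_X)$.

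\begin{prop}\label{prop:smooth}
The norm of $\cA_b(B_X)$ is G\^ateaux differentiable at $f$ if and only if $f$ is a strong peak function.
\end{prop}

\begin{proof}
Let $\|f\|=1$, and suppose that there is only one norm-one functional $\Phi$ with $\Phi(f)=1$. If $|f(x_n)|\to1$, choose unimodular $\theta_n$ with $\theta_nf(x_n)\to1$. By weak-$*$ compactness, $\theta_ng(x_n)\to\Phi(g)$ for every $g$. In particular $\theta_n\to\Phi(1)$, so
\begin{equation}\label{eq:smooth}
|f(x_n)|\to1\quad\Longrightarrow\quad g(x_n)\to\Phi(g)/\Phi(1)\qquad(g\in\cA_b(B_X)).
\end{equation}
After rotating $f$, we may assume that $f(x_n)\to1$ for all such sequences. Constant sequences show that $|f|=1$ at no more than one point. By the maximum principle, such a point lies on the unit sphere.

Suppose that $f$ is not a strong peak function. If $f$ does not attain its norm, take any $x_n$ with $|f(x_n)|\to1$, and put $u_n=1$. If it attains its norm at $w$, take such $x_n$ with $\|x_n-w\|\ge\delta>0$, and choose affine functions $u_n$ with $u_n(x_n)=1$ and $|u_n(x)|\le\|x-w\|/\delta$. In both cases $C=\sup_n\|u_n\|$ is finite.

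Put $\zeta=1-f$ and $s_n=|\zeta(x_n)|>0$. Passing to a subsequence, assume that $s_{n+1}\le\tau s_n$, where $\tau=1/(40C)$. Since $\RE\zeta\ge0$, the functions $\varphi_n=s_n\zeta/(s_n+\zeta)^2$ satisfy
$|\varphi_n|\le\min\{s_n/|\zeta|,|\zeta|/s_n\}$ and $|\varphi_n(x_n)|\ge1/4$. Hence
\[ \sum_n|\varphi_n|\le4,\qquad\sum_{j\ne n}|\varphi_j(x_n)|\le4\tau. \]
The series $g=\sum_{n\text{ even}}\varphi_nu_n$ is bounded and converges locally uniformly where $\zeta\ne0$. If $w$ exists, then $g$ is also continuous at $w$, because $|g(x)|\le4\|x-w\|/\delta$. So $g\in\cA_b(B_X)$. But $|g(x_n)|\ge1/4-1/10$ for even $n$, and $|g(x_n)|\le1/10$ for odd $n$. This contradicts \eqref{eq:smooth}.
\end{proof}

\begin{thm}\label{thm:ball}
For a complex Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] One of $\cA_u(B_X)$, $\cA_b(B_X)$ has a closed norming set which is minimal under inclusion.
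\item[(b)] Both algebras have a Shilov boundary, and the two boundaries coincide.
\item[(c)] For every $Y$, the strong peak functions have a maximally $\sigma$-porous complement in $\cA_u(B_X:Y)$ and in $\cA_b(B_X:Y)$.
\item[(d)] The norm of $\cA_b(B_X)$ is G\^ateaux differentiable on a dense set.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $F$ be a minimal closed norming set for one of the two algebras, say $A$. Then $F$ is the Shilov boundary of $A|_F$, so $\SP(A|_F)$ is dense by Theorem~\ref{thm:main}. Let $\|f\|=1$ and let $f|_F$ peak strongly at $w$. Lemma~\ref{lem:extend} with $E=B_{X^*}$ gives $|f(x)|^m\|x-w\|\to0$ uniformly on $B_X$, so $f\in\SP(A)$. Thus $\rho A$ is norming for $A$.

Let $\rho_u\subset\rho_b$ be the sets of strong peak points of the two algebras. For $f\in\cA_b(B_X)$ and $0<r<1$, the function $f_r(x)=f(rx)$ belongs to $\cA_u(B_X)$. Suppose that $\rho_u$ is norming for $\cA_u(B_X)$. As $\rho_u$ is invariant under rotations, the maximum principle gives $\|f_r\|=\|f_r\|_{\rho_u}\le\|f\|_{\rho_u}$. Letting $r\to1$, we see that $\rho_u$ is norming for $\cA_b(B_X)$.

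So in either case $\rho_b$ is norming for $\cA_b(B_X)$. If $f$ peaks strongly at $w\in\rho_b$, then $f_r$ peaks in any given neighborhood of $w$ once $r$ is close to $1$. Hence every closed norming set for $\cA_u(B_X)$ contains $\rho_b$, and $\overline{\rho_b}$ is the Shilov boundary of both algebras.

(b)$\Rightarrow$(c). The scalar and the $Y$-valued spaces have the same norming sets, so Theorem~\ref{thm:porous} applies.

(c)$\Rightarrow$(d)$\Rightarrow$(a) follows from Proposition~\ref{prop:smooth} and Theorem~\ref{thm:main}.
\end{proof}

Lindenstrauss \cite{Lin63} used locally uniformly convex renormings to deduce the existence of strongly exposed points from the denseness of norm attaining operators; see \cite{JMR23} for a refinement. Moors and Tan \cite{MT19} used them for residual sets of norm attaining functionals. Their ideas, together with Theorem~\ref{thm:main}, give equivalences in the holomorphic setting.

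\begin{thm}\label{thm:NA}
Suppose that $X$ has an equivalent locally uniformly convex norm, as every separable space does. Then the conditions of Theorem~\ref{thm:ball} are equivalent to each of the following.
\begin{enumerate}
\item[(e)] The norm attaining functions are residual in $\cA_u(B_X)$.
\item[(f)] For every $Y$, the norm attaining maps are dense in $\cA_u(B_X:Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (e) and (f). Let $N$ be a locally uniformly convex norm with $\|x\|\le N(x)\le C\|x\|$.

Assume (e), and put
\[ \Delta(x,y)=\tfrac12N(x)^2+\tfrac12N(y)^2-N\big(\tfrac{x+y}2\big)^2. \]
Let $H_n$ be the open set of functions having a slice $S$ with $\Delta\le1/n$ on $S\times S$. We claim that $H_n$ is dense. Given $h\ne0$ and $\eps>0$, put $\Psi=|h|e^{\eps N^2}$ on $B_X$, and choose $x_0$ with $\Psi(x_0)>e^{-\eps/n}\sup\Psi$. Let $x^*$ have $N$-norm one with $x^*(x_0)=N(x_0)$, and put
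\[ \ell=2N(x_0)x^*-N(x_0)^2,\qquad g=he^{\eps\ell}. \]
Then $\RE\ell\le N^2$, with equality at $x_0$. So $\{|g|>e^{-\eps/n}\sup\Psi\}$ is a slice of $g$, and $N^2-\RE\ell<1/n$ on it. Since $\ell$ is affine, $g\in H_n$. Since $\|\ell\|\le3C^2$, we have $g\to h$ as $\eps\to0$. This proves the claim.

If $f\in\bigcap_nH_n$ attains its norm at $w$ and $|f(x_k)|\to\|f\|$, then $\Delta(w,x_k)\to0$, and so $x_k\to w$. Thus the strong peak functions are residual, and (a) holds.

Assume (f). We verify condition (b) of Theorem~\ref{thm:main} for $\cA_u(B_X)$. The space $Y=\C\oplus_2\C\oplus_2(X,N)$ is locally uniformly convex. Given a slice $S(h,\alpha)$, fix $0<\eps<\alpha/(4C)$ and put $F(x)=(h(x),\eps,\eps x)$. For $0<\eta<\eps$, take $G$ with $\|G-F\|<\eta$ which attains its norm at some $x_0$. Let $y^*$ be a norm-one functional with $y^*G(x_0)=\|G\|$.

By local uniform convexity, $y^*G$ has a slice $S$ such that each $x\in S$ satisfies $\|G(x)-\theta G(x_0)\|<\eta$ for some unimodular $\theta$. Then $\|F(x)-\theta F(x_0)\|<3\eta$. The last two coordinates give $\|x-x_0\|<6\eta/\eps$, and the first gives
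\[ |h(x)|\ge\|F(x_0)\|-2C\eps-3\eta\ge\|h\|-2C\eps-5\eta. \]
For small $\eta$, the slice $S$ therefore lies in $S(h,\alpha)$ and has small diameter. So (a) holds.
\end{proof}

The renorming hypothesis cannot be omitted.

\begin{thm}\label{thm:example}
There is a complex Banach space $X$ such that the norm attaining maps are residual in $\cA_u(B_X:Y)$ for every $Y$, although $\cA_u(B_X)$ contains no strong peak function.
\end{thm}

\begin{proof}
Let $\kappa$ be the first ordinal of cardinality continuum. Every countable subset of $\kappa$ is bounded. Let $X$ consist of the bounded, countably supported functions $\kappa\to\C$. Denote its unit vectors by $e_\xi$, and let $P_\xi$ be multiplication by the indicator of $[0,\xi)$.

The set $Z=\{z\in X:\|z\|_\infty\le1\}$ has cardinality continuum, and $\kappa$ splits into continuum many unbounded sets. So we can choose $z_\xi\in Z$, $\xi<\kappa$, with $P_\xi z_\xi=z_\xi$, such that each $z\in Z$ equals $z_\xi$ for arbitrarily large $\xi$. Define
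\[ \|x\|=\sup_{\xi<\kappa}\big(|x(\xi)|+\|P_\xi x-x(\xi)z_\xi\|_\infty\big). \]
Then $\|x\|_\infty\le\|x\|\le3\|x\|_\infty$. The norm is lower semicontinuous for pointwise convergence, so a diagonal argument shows that $B_X$ is pointwise sequentially compact. Directly from the definition,
\begin{gather}
z_\xi\in B_X\ \Longrightarrow\ z_\xi+e_\xi\in B_X,\label{eq:ex1}\\
y\in B_X,\ |y(\xi)-1|\le\delta\ \Longrightarrow\ \|P_\xi y-z_\xi\|_\infty\le2\delta.\label{eq:ex2}
\end{gather}
Moreover, for each continuous scalar polynomial $Q$ on $X$ and each $x\in X$, there is $\beta<\kappa$ such that
\begin{equation}\label{eq:ex3}
Q(x+y)=Q(x)\quad\text{whenever }P_\beta y=0.
\end{equation}
Otherwise transfinite recursion gives uncountably many disjointly supported $y$ with $Q(x+y)\ne Q(x)$. Among them is a bounded sequence $(y_j)$ of distinct vectors with $\inf_j|Q(x+y_j)-Q(x)|>0$. It is the image of the basis of $c_0$ under a bounded operator. This contradicts the Bogdanowicz--Pe\l czy\'nski theorem that continuous scalar polynomials on $c_0$ are weakly sequentially continuous (see \cite{Din99}).

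Each $f\in\cA_u(B_X)$ is a uniform limit of a sequence of polynomials. By \eqref{eq:ex1} and \eqref{eq:ex3}, for each $x\in B_X$ there is $\xi$ with $x+e_\xi\in B_X$ and $f(x+e_\xi)=f(x)$. So there are no strong peak functions.

Fix $Y$. Let $H_n$ consist of those $f\in\cA_u(B_X:Y)$ which peak in a pointwise closed subset $V$ of $B_X$ satisfying $V\subset S(f,\alpha)$ for some $\alpha<1/n$. By \eqref{eq:slice}, $H_n$ is open. If $f\in\bigcap_nH_n$, then the corresponding sets $V_n$ have the finite intersection property. By sequential compactness they have a common point, and $f$ attains its norm there. It remains to show that $H_n$ is dense.

Let $h\ne0$ and $0<\eps<1/(14n)$. Choose $x\in B_X$ and a norm-one $y^*$ with $|y^*h(x)|>\|h\|-\eps$, and a polynomial $Q$ with $\|Q-y^*h\|<\eps$. Take $\beta$ as in \eqref{eq:ex3}, and $\xi>\beta$ with $z_\xi=x$. Then $Q(y+x-P_\xi y)=Q(x)$ for all $y$. Since $Q$ is uniformly continuous on bounded sets, there is $\delta>0$ such that $|Q-Q(x)|<\eps$ on the pointwise closed set
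\[ V=\{y\in B_X:\|P_\xi y-x\|_\infty\le2\delta\}. \]
Thus $V\subset S(h,4\eps)$, and $x'=x+e_\xi\in V$.

The function $q(y)=(1+y(\xi))/2$ has $q(x')=\|q\|=1$. By \eqref{eq:ex2}, $|q|^2\le1-\delta^2/4$ on $B_X\setminus V$. Write $h(x')=\|h(x')\|u$ with $\|u\|=1$, and put $g=h+5\eps q^m\otimes u$. Then $\|g(x')\|>\|h\|+\eps$, so $g$ peaks in $V$ when $m$ is large. By \eqref{eq:slice}, $V\subset S(g,14\eps)$. Hence $g\in H_n$ and $\|g-h\|\le5\eps$.
\end{proof}

\end{document}
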